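\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[The index of $G$-operators in the Sobolev scale]{Ellipticity and index in the Sobolev scale for operators associated with discrete groups of quantized canonical transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

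\begin{document}

\begin{abstract}
We study operators associated with a discrete group of quantized canonical transformations, without assuming that the inverse symbol has finitely many components. For every group and every action, the Sobolev exponents for which the trajectory symbol is invertible form an interval. In particular, for amenable groups the index of an elliptic operator does not depend on the exponent. For arbitrary groups, we express the difference of the indices at two exponents as the semiclassical rank of a projection in a maximal crossed product. This rank can be nonzero: we construct a scalar operator on $\R P^5$, associated with a torsion free arithmetic group, which is elliptic in two Sobolev spaces and has the indices $0$ and $-2$ in them. As a corollary, the index of a general elliptic operator is not a homotopy invariant of its trajectory symbol.
\end{abstract}

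\maketitle
\tableofcontents

\section{Introduction}

Suppose that a discrete group $G$ acts on the functions on a closed manifold $M$ by operators $\Phi_g$. The finite sums $D=\sum D_g\Phi_g$ with pseudodifferential coefficients $D_g$ are called $G$-operators. For shift operators, their Fredholm theory is due to Antonevich, Lebedev and their coauthors \cite{AL,ABL}. If $G$ is amenable and acts topologically freely, then $D$ is Fredholm precisely when its trajectory symbol, an element of the reduced crossed product $C(S^*M)\rtimes_rG$, is invertible. For compact groups, see the recent paper \cite{BSS}. Index formulas are known for isometric actions \cite{NSS}, and nonisometric actions have been treated by means of cyclic cohomology and deformation quantization \cite{Pe,GKN}.

Savin, Schrohe and Sternin \cite{SSS} allowed the $\Phi_g$ to be quantized canonical transformations and $G$ to be arbitrary. They call $D$ elliptic if its symbol is invertible in the maximal crossed product, and they prove that elliptic operators are Fredholm. Savin and Schrohe \cite{SS} took up the resulting index problem and identified localized analytic indices with algebraic ones. They assume that the inverse symbol is again a finite sum and leave the general case open. In the related setting of Szeg\H o projections, Deeley, Goffeng, Masters and Rezaei \cite{DGMR} have computed the $\gamma$-part of the equivariant $K$-homology class.

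If the inverse symbol is a finite sum, then one parametrix serves all Sobolev spaces $H^s(M)$. In general this fails: unless the action is isometric, the symbol of $D$ depends on $s$, and so does ellipticity. This dependence is discussed in the survey \cite{SaSt} and was studied for Morse--Smale diffeomorphisms in \cite{IS}. It raises two questions, which precede any index formula. Is the set of exponents for which $D$ is elliptic connected? Is the index the same for all of them? To our knowledge, neither question has been answered in general.

In this article we answer both. The answer depends on the group.

First, for every group and every action, the exponents for which the \emph{trajectory} symbol is invertible form an interval (Theorem~\ref{th-interval}). Hence both questions have a positive answer for all amenable groups. The index is also independent of $s$ for all $K$-amenable groups, for instance for free groups (Corollary~\ref{cor-amenable}).

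Second, for an arbitrary group, an operator that is elliptic for $s_0<s_1$ defines a projection $Q$ over $C_0(T^*M\setminus 0)\rtimes G$. This projection vanishes in the regular representation. Nevertheless, its semiclassical quantization has a well defined finite rank, and
$$
\ind_{s_0}D-\ind_{s_1}D=\rank\Op_h(Q)\qquad\text{for small }h
$$
(Theorem~\ref{th-relative}).

Third, both questions have a negative answer in general. Our main result, Theorem~\ref{th-main}, gives a scalar operator $D=1-\sum d_g\Phi_g$ with constant coefficients on $\R P^5$, where $G$ is a torsion free group of projective transformations. It is elliptic and positive definite in $L^2$, and it is elliptic of index $-2$ in some $H^{s}$. Its trajectory symbol stays within distance $1/2$ of the identity for all exponents in between. Thus, on a closed manifold, the index can jump in the way familiar from manifolds with conical points \cite{Ko}. We do not obtain a formula for the index of a general elliptic operator. The example shows that such a formula cannot be a homotopy invariant of the trajectory symbol.

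The main difficulty is to verify ellipticity in the maximal crossed product, which requires control of all its irreducible representations. Several of our tools come from elsewhere. The exclusion of projections by a scaled trace goes back to Connes \cite{Co}, and the quantization map is an asymptotic morphism in the sense of \cite{CH}. Dense subgroups of $SO(5)$ with property (T) were found by Margulis and Sullivan \cite{Ma,Su}. Lemma~\ref{lem-T} is a form of an observation of Popa and Vaes \cite{PV}. Kazhdan projections as a source of $K$-theory classes invisible in the regular representation are familiar from \cite{HLS}.

The paper is organized as follows. Section~\ref{sec-symbols} introduces the symbols in the Sobolev scale. In Section~\ref{sec-projection} we construct the projection $Q$. Section~\ref{sec-interval} contains the theorem on the interval of ellipticity, and Section~\ref{sec-semi} the relative index formula. In Section~\ref{sec-gap} we prove a spectral gap estimate for an arithmetic group, which we apply in Section~\ref{sec-appl} to construct the example.

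\section{Symbols of $G$-Operators in Sobolev Spaces}\label{sec-symbols}

\paragraph{\bf $G$-operators.}
Let $M$ be a closed Riemannian manifold of dimension $n$. Our operators act on half-densities. We put $\Lambda=(1+\Delta)^{1/2}$ and give $H^s=H^s(M)$ the norm $\|\Lambda^su\|_{L^2}$. Write
$$
\Omega=T^*M\setminus0,\qquad X=S^*M,\qquad \rho(x,\xi)=|\xi|,
$$
so that $\Omega=X\times(0,\infty)$.

Let $G$ be a countable group with a unitary representation $g\mapsto\Phi_g$ on $L^2(M)$ by quantized canonical transformations. Thus $\Phi_g$ is a Fourier integral operator of order zero associated with a homogeneous canonical transformation of $\Omega$, which we also denote by $g$. By Egorov's theorem, conjugation by $\Phi_g$ preserves the classical pseudodifferential operators and takes the principal symbol $f$ to $f\circ g^{-1}$. A \emph{$G$-operator} is a finite sum
$$
D=\sum_g D_g\Phi_g,
$$
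where the $D_g$ are $N\times N$ matrices of classical pseudodifferential operators of order zero. We omit $N$ from the notation and do not distinguish an algebra from its matrix algebra.

\paragraph{\bf Symbols and ellipticity.}
Let $\A=C(X)\rtimes G$ be the maximal crossed product and $\A_r$ the reduced one. By Egorov's theorem and the universal property of $\A$, there is a homomorphism $\op$ from $\A$ to the Calkin algebra of $L^2(M)$ which takes $fg$ to the class of $F\Phi_g$, where $F$ has principal symbol $f$.

Let $a_g$ be the principal symbol of $D_g$ and $a=\sum a_gg$. The function $c_g=\rho/(\rho\circ g^{-1})$ is smooth and positive on $X$. The class of $\Lambda^sD\Lambda^{-s}$ in the Calkin algebra is $\op(a(s))$, where
\begin{equation}\label{eq-symbol}
a(s)=\rho^sa\rho^{-s}=\sum_g a_g\,c_g^s\,g .
\end{equation}

\begin{definition}
The operator $D$ is \emph{elliptic in $H^s$} if $a(s)$ is invertible in $\A$. Its \emph{trajectory symbol in $H^s$} is the image of $a(s)$ in $\A_r$.
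\end{definition}

This is the notion of ellipticity in \cite{SSS}. If $D$ is elliptic in $H^s$, then it is Fredholm in $H^s$, and its index $\ind_sD$ depends only on the class of $a(s)$ in $K_1(\A)$.

\begin{lemma}\label{lem-monotone}
Let $D$ be Fredholm in $H^{s_0}$ and in $H^{s_1}$, where $s_0<s_1$. Then $\ind_{s_1}D\le\ind_{s_0}D$. If equality holds, then $D$ has the same kernel in both spaces.
\end{lemma}

\begin{proof}
The kernel of $D$ in $H^s$ decreases with $s$. The cokernel is dual to the kernel of the formal adjoint in $H^{-s}$, which increases with $s$.
\end{proof}

\section{The Projection Associated with Two Exponents}\label{sec-projection}

The action of $G$ on $\Omega$ extends continuously to $X\times[0,\infty]$. Consider the algebra and its two ideals
$$
\W=C(X\times[0,\infty])\rtimes G,\qquad
\W_+=C_0(X\times(0,\infty])\rtimes G,\qquad
\B=C_0(\Omega)\rtimes G .
$$
Functions independent of $\rho$ give a unital embedding $\A\to\W$. The construction in this section works equally for the maximal crossed products and for the reduced ones, which we mark by the subscript $r$.

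Suppose that $a(s_0)$ and $a(s_1)$ are invertible, where $s_0<s_1$. We introduce the weight $w=\min(\rho^{s_0},\rho^{s_1})$ and set
$$
a_w=waw^{-1}=\sum_g a_g\,\frac{w}{w\circ g^{-1}}\,g\in\W,\qquad u=a_w\,a(s_1)^{-1}.
$$
The element $a_w$ equals $a(s_0)$ at $\rho=\infty$ and $a(s_1)$ at $\rho=0$. Hence $u-1\in\W_+$, and the value of $u$ at $\rho=\infty$ is $a(s_0)a(s_1)^{-1}$.

\begin{lemma}\label{lem-Q}
The element $u$ is right invertible, and the projection
\begin{equation}\label{eq-Q}
Q=1-u^*(uu^*)^{-1}u
\end{equation}
onto its kernel belongs to $\B$.
\end{lemma}

\begin{proof}
The functions $\theta_j=w\rho^{-s_j}$, $j=0,1$, are continuous on $[0,\infty]$, and $a_w\theta_j=\theta_ja(s_j)$. Therefore
\begin{equation}\label{eq-right}
a_w\,\theta_j\,a(s_j)^{-1}=\theta_j .
\end{equation}
Since $\theta_0+\theta_1\ge1$, adding these two identities shows that $a_w$ is right invertible.

In $\W/\B$, the functions $\theta_0$ and $\theta_1$ become complementary central projections, and $a_w$ becomes $\theta_0a(s_0)+\theta_1a(s_1)$. So $u$ is invertible modulo $\B$, and $Q\in\B$.
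\end{proof}

\section{The Interval of Ellipticity}\label{sec-interval}

We represent $\W_r$ faithfully on $\mathcal H=L^2(\Omega\times G)$, where $\Omega$ carries the symplectic volume, by
$$
(fv)(\omega,k)=f(k\omega)v(\omega,k),\qquad (gv)(\omega,k)=v(\omega,g^{-1}k).
$$

\begin{lemma}\label{lem-noproj}
There are no nonzero projections in $\B_r$.
\end{lemma}

\begin{proof}
As $G$ preserves the symplectic volume, the formula $\Tr\sum f_gg=\int_\Omega \operatorname{tr}f_e$ defines a faithful normal semifinite trace on the von Neumann algebra $L^\infty(\Omega)\rtimes G$.

Let $E\in\B_r$ be a projection, and let $\chi$ be the characteristic function of the set $\{1/R\le\rho\le R\}$. For large $R$ we have $\|(1-\chi)E\|<1$. Then $E$ is equivalent to a subprojection of $\chi$, so $\Tr E<\infty$.

The dilations $\xi\mapsto e^t\xi$ commute with $G$. They define automorphisms $\vartheta_t$ of $\B_r$ with $\Tr\vartheta_t(E)=e^{-nt}\Tr E$. The path of projections $\vartheta_t(E)$ is norm continuous, so its members are equivalent and have the same trace. Hence $\Tr E=0$, and $E=0$.
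\end{proof}

\begin{theorem}\label{th-interval}
For every group $G$ and every $G$-operator $D$, the exponents $s$ for which the trajectory symbol of $D$ in $H^s$ is invertible form an open interval, possibly empty or unbounded.
\end{theorem}

\begin{proof}
The set is open, since $a(s)$ is continuous in $s$. Let $a(s_0)$ and $a(s_1)$ be invertible in $\A_r$, and let $s_0<s<s_1$.

1. By Lemmas~\ref{lem-Q} and~\ref{lem-noproj} we have $Q=0$, so $a_w$ is injective on $\mathcal H$. Let $\mathcal D\subset\mathcal H$ consist of the vectors on whose support the function $\rho(k\omega)$ is bounded above and away from zero. This dense subspace is preserved by $\rho^z$, $w^{\pm1}$, $a$ and $a^*$.

For $v\in\mathcal D$, Eq.~\eqref{eq-right} gives $a_w\theta_ja(s_j)^{-1}\rho^{s_j}v=wv$ for $j=0,1$. By injectivity,
$$
\theta_0\,a(s_0)^{-1}\rho^{s_0}v=\theta_1\,a(s_1)^{-1}\rho^{s_1}v .
$$
Replace $v$ by $\rho^{-z}v$ and take the inner product with $w^{-1}\rho^{\bar z}v'$, where $v'\in\mathcal D$. We find that the entire function
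$$
F(z)=\bigl\langle a(s_j)^{-1}\rho^{s_j-z}v,\ \rho^{\bar z-s_j}v'\bigr\rangle
$$
is the same for $j=0$ and $j=1$.

2. The function $F$ is bounded on vertical strips. On the line $\re z=s_j$ it is bounded by $\|a(s_j)^{-1}\|\,\|v\|\,\|v'\|$. By the three lines theorem, $F(s)=\langle Rv,v'\rangle$ for a bounded operator $R$ on $\mathcal H$. On $\mathcal D$ we have
$$
\rho^{s_0-s}a(s)=a(s_0)\rho^{s_0-s},\qquad \rho^{s-s_0}a(s)^*=a(s_0)^*\rho^{s-s_0}.
$$
Inserting these identities into the formula for $F(s)$ with $j=0$, we get $Ra(s)=1$ and $a(s)R=1$. So $a(s)$ is invertible on $\mathcal H$, and hence in the $C^*$-algebra $\A_r$.
\end{proof}

\begin{corollary}\label{cor-amenable}
Let $D$ be a $G$-operator.
\begin{enumerate}
\item If $\A=\A_r$, for example if $G$ is amenable, then the exponents for which $D$ is elliptic form an interval. If, moreover, $G$ acts topologically freely on $X$, then these are all the exponents for which $D$ is Fredholm.
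\item If $\A=\A_r$, or if $G$ is $K$-amenable, then $D$ has the same index and the same kernel in all the spaces $H^s$ in which it is elliptic.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim in (1) is Theorem~\ref{th-interval}. For a topologically free action, every nonzero ideal of $\A_r$ meets $C(X)$ nontrivially \cite{AS}. Since $\op$ is injective on $C(X)$, it is then injective on $\A=\A_r$, which gives the second claim.

In (2), the map $K_1(\A)\to K_1(\A_r)$ is an isomorphism; for $K$-amenable groups this is a theorem of Cuntz \cite{Cu}. If $D$ is elliptic for $s_0$ and $s_1$, then $a(s_0)$ and $a(s_1)$ have the same class in $K_1(\A_r)$ by Theorem~\ref{th-interval}. So the indices agree, and Lemma~\ref{lem-monotone} applies.
\end{proof}

All groups with the Haagerup property are $K$-amenable \cite{Tu}.

\section{Semiclassical Quantization and the Relative Index}\label{sec-semi}

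\paragraph{\bf Quantization.}
Let $\mathcal F$ be the $C^*$-algebra of bounded norm continuous families of operators on $L^2(M)$ with parameter $h\in(0,1]$, taken modulo the families whose norm tends to zero as $h\to0$.

\begin{lemma}\label{lem-quant}
There is a $*$-homomorphism $\Op:\W_+\to\mathcal F$ such that
$$
\Op\bigl(f(\rho)\,b\,g\bigr)=\bigl[f(h\Lambda)B\Phi_g\bigr]
$$
for $f\in C_0(0,\infty]$, $g\in G$, and every operator $B$ of order zero with principal symbol $b$. If $x\in\W_+$ has the value $x_\infty\in\A$ at $\rho=\infty$, and $\Op_h(x)$ is a family representing $\Op(x)$, then the class of $\Op_h(x)$ in the Calkin algebra tends to $\op(x_\infty)$ as $h\to0$.
\end{lemma}

\begin{proof}
1. Put $R_h=(1+h\Lambda)^{-1}$. The function $r=\rho/(1+\rho)$ generates $C_0(0,\infty]$, and $r(h\Lambda)=1-R_h$. We have
$$
[R_h,B]=-hR_h[\Lambda,B]R_h=O(h).
$$
Also, $f(h\Lambda)\to0$ strongly, so $\|f(h\Lambda)C\|\to0$ for every compact operator $C$. Hence the formula defines a homomorphism on $C_0(0,\infty]\otimes C(X)$. We extend it to the algebra with adjoined unit.

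2. By Egorov's theorem, $\Phi_g\Lambda\Phi_g^{-1}=B_g\Lambda+L$, where $L$ is bounded and $B_g$ has order zero and principal symbol $c_g^{-1}$. For $R_h'=\Phi_gR_h\Phi_g^{-1}$ it follows that
$$
R_h'\bigl(1+(B_g-1)(1-R_h)\bigr)=R_h'(1+hB_g\Lambda)R_h=R_h+O(h).
$$
The second factor on the left represents the strictly positive function $1+(c_g^{-1}-1)r$. Therefore $R_h'$ represents
$$
\frac{1-r}{1+(c_g^{-1}-1)r}=\frac1{1+c_g^{-1}\rho}=(1-r)\circ g^{-1}.
$$
Together with Egorov's theorem for $B$, this gives $\Phi_g\Op(br)\Phi_g^{-1}=\Op((br)\circ g^{-1})$. The functions $br$ generate $C_0(X\times(0,\infty])$. So we have a covariant pair, and it extends to the maximal crossed product.

3. The last assertion holds on generators, because $f(h\Lambda)-f(\infty)$ is compact. It extends to $\W_+$ by continuity.
\end{proof}

\paragraph{\bf The relative index formula.}
Two families of projections representing the same element of $\mathcal F$ have the same rank for small $h$. This gives a meaning to the next statement.

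\begin{theorem}\label{th-relative}
Let $G$ be arbitrary, and let $D$ be elliptic in $H^{s_0}$ and in $H^{s_1}$, where $s_0<s_1$. Then the projection $Q\in\B$ in \eqref{eq-Q} has image zero in $\B_r$. The element $\Op(Q)$ is represented, for small $h$, by projections $\Op_h(Q)$ of finite rank, and
$$
\ind_{s_0}D-\ind_{s_1}D=\rank\Op_h(Q).
$$
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem-noproj}. Put $U_h=1+\Op_h(u-1)$. By Lemma~\ref{lem-quant}, the class of $U_h$ in the Calkin algebra tends to $\op(a(s_0))\op(a(s_1))^{-1}$. So for small $h$ the operator $U_h$ is Fredholm of index $\ind_{s_0}D-\ind_{s_1}D$.

Since $uu^*$ is invertible, the operators $U_hU_h^*$ are uniformly invertible for small $h$. Thus $U_h$ is surjective, and its index is the rank of the projection $1-U_h^*(U_hU_h^*)^{-1}U_h$. By \eqref{eq-Q}, these projections represent $\Op(Q)$.
\end{proof}

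\section{A Spectral Gap for an Arithmetic Group}\label{sec-gap}

\paragraph{\bf The group.}
From now on $n=5$, and $V=\R^5$ carries the Euclidean norm
$$
|y|^2=y_1^2+y_2^2+y_3^2+\sqrt2\,(y_4^2+y_5^2).
$$
Let $K=SO(V)$, let $G$ be a torsion free subgroup of finite index in $SL_5(\mathbb Z[\sqrt2])$, and put $\Gamma=G\cap K$. We use the following standard facts, see \cite[Sections 1.4, 1.7, 6.4]{BHV}.
\begin{enumerate}
\item[(a)] By Galois conjugation, $G$ is a lattice in $L=SL_5(\R)\times SL_5(\R)$. It is finitely generated and dense in the first factor $SL(V)$.
\item[(b)] The group $\Gamma$ is a lattice in $SO(5)\times SO(3,2)$. It has property (T) and is dense in $K$.
\item[(c)] Let $L$ act on $V$ and $V^*$ through the first factor. The stabilizer of a nonzero vector or covector is isomorphic to $(SL_4(\R)\ltimes\R^4)\times SL_5(\R)$ and has property (T).
\end{enumerate}

Let $A\in\mathbb C[\Gamma]$ be the mean of $1$ and the average of a finite symmetric generating set of $\Gamma$. By property (T), the powers $A^k$ converge in $C^*(\Gamma)$ to a projection $p$. In every unitary representation, $p$ projects onto the $\Gamma$-invariant vectors. We also fix a finite symmetric set $S\subset G\setminus\Gamma$ such that $S\cup\Gamma$ generates $G$.

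\paragraph{\bf The action.}
Let $M=P(\R\oplus V)=\R P^5$ with the round metric. The group $G$ acts on $M$ by projective transformations, and $K$ acts by isometries. We take for $\Phi_g$ the action on half-densities. In the affine chart $V\subset M$ it is given by $(\Phi_gf)(y)=f(g^{-1}y)$.

A nonzero cotangent vector of $M$ is a tensor $(y_0,y)\otimes(\zeta_0,\zeta)$ in $(\R\oplus V)\otimes(\R\oplus V)^*$ with $\zeta_0y_0+\zeta(y)=0$, and $\rho$ is its Euclidean norm. So $X$ is the disjoint union of three invariant sets:
\begin{itemize}
\item the set $Z_\infty=\{\zeta=0\}$ of unit conormals to the hyperplane at infinity;
\item the set $Z_0=\{y=0\}$ of unit covectors at the origin;
\item the remainder $X'$, which maps equivariantly to $P(V)\times P(V^*)$ by $([y],[\zeta])$.
\end{itemize}
The cones over $Z_\infty$ and $Z_0$ are $V\setminus0$ and $V^*\setminus0$ with the linear actions of $G$. In particular, $Z_\infty$ is the unit sphere of $V$. There $G$ acts by $g\cdot\theta=g\theta/|g\theta|$, and $c_g(\theta)=|g^{-1}\theta|^{-1}$. We write $d\theta$ for the normalized round measure.

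We are going to study the elements
$$
t(s)=\frac1{|S|}\sum_{g\in S}p\,c_g^s\,g\,p\ \in\ \A .
$$
Note that $t(s)$ is continuous in $s$ and that $t(0)$ is self-adjoint.

\paragraph{\bf The Mellin symbol.}
Define
\begin{equation}\label{eq-phi}
\varphi(z)=\frac1{|S|}\sum_{g\in S}\int|g^{-1}\theta|^{z-n/2}\,d\theta,\qquad\kappa=\varphi(0).
\end{equation}
For $g\in S$, the function $\log|g^{-1}\theta|$ is real analytic and not constant. Hence $\varphi(z)=\int e^{zt}\nu(t)\,dt$ with an integrable, compactly supported function $\nu\ge0$. The map $\theta\mapsto g\cdot\theta$ has the Jacobian $|g\theta|^{-n}$. Changing variables and using $S=S^{-1}$, we see that $\varphi$ and $\nu$ are even. As $g$ and its transpose have the same singular values, we obtain the same function $\varphi$ if we replace $V$ by $V^*$.

\begin{lemma}\label{lem-zeros}
There exists $\eta_0>0$ with the following properties. If $0<\sigma<\eta_0$, then the zeros of $\varphi(z)-\varphi(\sigma)$ in the strip $|\re z|\le\eta_0$ are $\pm\sigma$, and they are simple. Moreover, $|\varphi(z)|<\kappa<\varphi(\sigma)$ for all $z$ in this strip with $|\im z|$ large.
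\end{lemma}

\begin{proof}
We have $\varphi(z)=\psi(z^2)$ with $\psi$ entire and $\psi'(0)>0$. Choose $\varepsilon>0$ such that $\psi$ is injective on the disc of radius $4\varepsilon^2$. Since $\nu\ge0$ is integrable, $\sup_{|\tau|\ge\varepsilon}|\varphi(i\tau)|<\kappa$. Also, $\varphi(s+i\tau)\to\varphi(i\tau)$ as $s\to0$, uniformly in $\tau$. So there is $\eta_0<\varepsilon$ such that $|\varphi(z)|<\kappa$ whenever $|\re z|\le\eta_0$ and $|\im z|\ge\varepsilon$. The rest of the strip lies in the disc $|z|<2\varepsilon$. Finally, $\varphi(\sigma)=\int\cosh(\sigma t)\nu(t)\,dt>\kappa$.
\end{proof}

\paragraph{\bf Representations concentrated on $X'$.}
A representation $\pi$ of $\A$ has a spectral measure on $X$. If $\pi$ is irreducible, this measure is concentrated on one of the three sets $X'$, $Z_\infty$, $Z_0$. The measure on $X$ defined by a $\Gamma$-invariant vector is $K$-invariant, because $\Gamma$ is dense in $K$.

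\begin{lemma}\label{lem-generic}
There exists $\kappa'<\kappa$ such that $\pi(t(0))\le\kappa'$ for all representations $\pi$ concentrated on $X'$.
\end{lemma}

\begin{proof}
1. For probability measures $\mu,\mu'$ on $Y=P(V)\times P(V^*)$, consider the Hellinger affinity
$$
I(\mu',\mu)=\int\sqrt{d\mu'\,d\mu}=\inf_f\Bigl(\int f\,d\mu'\Bigr)^{1/2}\Bigl(\int f^{-1}d\mu\Bigr)^{1/2},
$$
where $f$ runs over the strictly positive continuous functions. The second expression shows that $I$ is weakly upper semicontinuous.

Let $v$ be a $\Gamma$-invariant unit vector, and let $\mu$ be the image of its spectral measure on $Y$. Writing $\langle\pi(g)v,v\rangle=\langle f^{1/2}\pi(g)v,f^{-1/2}v\rangle$, we obtain $|\langle\pi(g)v,v\rangle|\le I(g_*\mu,\mu)$. Since $t(0)=p\,t(0)\,p$, it follows that
$$
\pi(t(0))\le\kappa':=\sup_\mu\frac1{|S|}\sum_{g\in S}I(g_*\mu,\mu),
$$
where $\mu$ runs over the $K$-invariant probability measures on $Y$. This set is compact, so the supremum is attained at some $\mu$.

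2. The image of $\mu$ on $P(V)$ is the round measure $dx$. The conditional measures $\mu_x$ on $P(V^*)$ can be chosen $K$-equivariantly, and then they depend continuously on $x$. For $x=[\theta]$, the density of $g_*dx$ is $|g^{-1}\theta|^{-n}$. Hence
$$
I(g_*\mu,\mu)=\int|g^{-1}\theta|^{-n/2}\,I(g_*\mu_{g^{-1}x},\mu_x)\,dx .
$$
The affinity of two probability measures is at most $1$, with equality only if they coincide. So $\kappa'\le\kappa$, and equality forces $g_*\mu_{g^{-1}x}=\mu_x$ for all $x$ and all $g\in S$. This identity also holds for $g\in\Gamma$. It would then hold for all $g\in G$ and, by density, for all $g\in SL(V)$.

3. In that case $\mu_x$ is invariant under the stabilizer of $x$ in $SL(V)$. Let $y\in V$, and choose a covector $\zeta_1\ne0$ vanishing on $x$ and on $y$. The transvections $1+t\,y\otimes\zeta_1$, $t\in\R$, fix $x$. They act on $V^*$ by $\zeta\mapsto\zeta-t\,\zeta(y)\zeta_1$. Every point $[\zeta]$ with $\zeta(y)\ne0$ is wandering for this flow, so $\mu_x$ is concentrated on the set $\{\zeta(y)=0\}$. Letting $y$ run through a basis, we get $\mu_x=0$, a contradiction. Thus $\kappa'<\kappa$.
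\end{proof}

\paragraph{\bf Representations concentrated on the spheres.}
We treat $Z_\infty$. The case of $Z_0$ is obtained by replacing $V$ with $V^*$. For $\tau\in\R$, let $\pi_\tau$ be the representation on $L^2(Z_\infty)$ in which $C(X)$ acts by multiplication and
$$
(\pi_\tau(g)v)(\theta)=|g^{-1}\theta|^{i\tau-n/2}\,v(g^{-1}\cdot\theta).
$$
We call these representations, and their analogues for $Z_0$, \emph{exceptional}. In them, $p$ is the projection onto the constants, and \eqref{eq-phi} gives
\begin{equation}\label{eq-exceptional}
\pi_\tau(t(s))=\varphi(i\tau-s)\,\pi_\tau(p).
\end{equation}

Now let $\pi$ be any irreducible representation concentrated on $Z_\infty$ with $\pi(p)\ne0$. A $\Gamma$-invariant unit vector has the spectral measure $d\theta$. So the absolutely continuous subspace, which is invariant, is the whole space. The spectral multiplicity is constant, because $\Gamma$ is ergodic on the sphere. Therefore $\pi$ acts on $L^2(Z_\infty;\mathcal K)$ for a separable Hilbert space $\mathcal K$, and
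\begin{equation}\label{eq-cocycle}
(\pi(g)v)(\theta)=|g^{-1}\theta|^{-n/2}\beta(g,\theta)\,v(g^{-1}\cdot\theta)
\end{equation}
with a measurable unitary cocycle $\beta$. We let $G$ act on measurable maps $F:V\setminus0\to\mathcal K$, called \emph{sections}, by
$$
(gF)(y)=\beta(g,y/|y|)\,F(g^{-1}y).
$$
Functions on the sphere are regarded as sections that are homogeneous of degree zero.

\begin{lemma}\label{lem-classify}
If there is a nonzero invariant section, then $\pi$ is exceptional.
\end{lemma}

\begin{proof}
The group $G$ is ergodic on $V$, being dense in $SL(V)$. So the pointwise inner product of two invariant sections is almost everywhere constant. With this inner product, the invariant sections form a separable Hilbert space $\mathcal I$. The dilations $(\delta_tF)(y)=F(e^ty)$ act unitarily on $\mathcal I$.

Choose an orthonormal basis $F_i$ of $\mathcal I$ and put
$$
B_t(y)=\sum_i\langle\,\cdot\,,F_i(y)\rangle\,(\delta_tF_i)(y).
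$$
Up to null sets, this bounded operator function does not depend on the basis. Since dilations take one basis to another, $B_t$ is a function of $y/|y|$. It intertwines $\beta$, so it commutes with $\pi$ and is a scalar.

Thus $\delta_t$ acts on $\mathcal I$ by a measurable character $e^{i\tau t}$. A unit vector of $\mathcal I$ then has the form $|y|^{i\tau}f(y/|y|)$. Its invariance means that
$$
\beta(g,\theta)f(g^{-1}\cdot\theta)=|g^{-1}\theta|^{-i\tau}f(\theta).
$$
So multiplication by $f$ embeds $\pi_{-\tau}$ in $\pi$. By irreducibility, the two are equivalent.
\end{proof}

\begin{lemma}\label{lem-T}
Let $\beta$ be a measurable unitary cocycle over $Z_\infty$. Suppose that $v_j$ are functions on $Z_\infty$ with $|v_j|=1$ almost everywhere and $gv_j-v_j\to0$ in measure for every $g\in G$. Then there is a nonzero invariant section on $V\setminus0$.
\end{lemma}

\begin{proof}
Fix $y_1\in V\setminus0$, and let $H\subset L$ be its stabilizer, so that $L/H=V\setminus0$. Consider the measurable maps $f:L\to\mathcal K$ with
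$$
f(gx)=\beta\bigl(g,\,gxy_1/|gxy_1|\bigr)f(x),\qquad g\in G,
$$
for which $|f|$ is square integrable on $G\backslash L$. They form a Hilbert space, on which $H$ acts unitarily by right translations.

Let $E$ be a Borel fundamental domain for $G$ in $L$, with the Haar measure normalized so that $E$ has measure one. Define unit vectors $f_j$ by $f_j(x)=v_j(xy_1)$ for $x\in E$. If $k\in H$ and $xk\in gE$, then $f_j(xk)=(gv_j)(xy_1)$. Hence
$$
\|kf_j-f_j\|^2=\sum_{g\in G}\int_{E\cap gEk^{-1}}|gv_j-v_j|^2(xy_1)\,dx .
$$
The domains of integration partition $E$, and the integrands are bounded by $4$ and tend to zero in measure. So $\|kf_j-f_j\|\to0$ for every $k\in H$.

Choose $\psi\in C_c(H)$ with $\psi\ge0$ and integral one, and put $f_j'=\int\psi(k)\,kf_j\,dk$. By dominated convergence, $\|f_j'-f_j\|\to0$, and $\|kf_j'-f_j'\|\to0$ uniformly for $k$ in compact sets. By (c), there is a nonzero $H$-invariant vector. It descends to a nonzero invariant section on $L/H$.
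\end{proof}

\begin{proposition}\label{prop-gap}
There exists $\delta>0$ such that $\pi(t(0))\le\kappa-\delta$ for every irreducible representation $\pi$ of $\A$ that is not exceptional.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem-generic} and the symmetry between $V$ and $V^*$, we may assume that there are nonexceptional irreducible representations of the form \eqref{eq-cocycle}, with cocycles $\beta_j$ and $\Gamma$-invariant unit vectors $v_j$, such that $\langle t(0)v_j,v_j\rangle>\kappa-1/j$. The spectral measure of $v_j$ is $d\theta$, so $|v_j|=1$ almost everywhere. Consequently,
$$
\kappa-\langle t(0)v_j,v_j\rangle=\frac1{2|S|}\sum_{g\in S}\int|g^{-1}\theta|^{-n/2}\,|gv_j-v_j|^2(\theta)\,d\theta ,
$$
where $gv_j$ denotes the action on sections.

Thus $gv_j-v_j\to0$ in measure for $g\in S$, while $gv_j=v_j$ for $g\in\Gamma$. These elements generate $G$, and $G$ preserves the measure class. So $gv_j-v_j\to0$ in measure for every $g\in G$. By Lemma~\ref{lem-T}, the cocycle $\bigoplus_j\beta_j$ has a nonzero invariant section. Then so does some $\beta_j$, which contradicts Lemma~\ref{lem-classify}.
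\end{proof}

\section{Application to Elliptic $G$-operators}\label{sec-appl}

\paragraph{\bf Invertibility of the symbol.}
Choose $0<\eta<\min(\eta_0,1/2)$ such that $\|t(s)-t(0)\|<\delta$ for $|s|\le\eta$. Fix $0<\sigma<s_1<\eta$ and put $\lambda=\varphi(\sigma)>\kappa$.

\begin{proposition}\label{prop-invertible}
The element $\lambda-t(s)$ is invertible in $\A$ whenever $|s|\le\eta$ and $|s|\ne\sigma$.
\end{proposition}

\begin{proof}
It suffices to check invertibility in every irreducible representation. For the exceptional ones it follows from \eqref{eq-exceptional} and Lemma~\ref{lem-zeros}. In any other one, $\lambda-t(0)\ge\delta$ by Proposition~\ref{prop-gap}, and $\|t(s)-t(0)\|<\delta$.
\end{proof}

\paragraph{\bf Computation of the index.}
On $L^2(M)$, the element $p$ acts as the projection $P$ onto the $K$-invariant half-densities. It commutes with $\Lambda$. Put
$$
T=\frac1{|S|}\sum_{g\in S}P\Phi_gP .
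$$
The class of $\Lambda^sT\Lambda^{-s}$ in the Calkin algebra is $\op(t(s))$. So $\lambda-T$ is Fredholm in $H^{\pm s_1}$.

\begin{proposition}\label{prop-index}
The operator $\lambda-T$ is positive definite in $L^2(M)$. It has index $-2$ in $H^{s_1}$ and index $2$ in $H^{-s_1}$.
\end{proposition}

\begin{proof}
1. Write a $K$-invariant half-density on $V\setminus0$ as
\begin{equation}\label{eq-radial}
|y|^{-n/2}\,v(\log|y|)\,|dy|^{1/2}.
\end{equation}
Its $L^2$-norm is a constant multiple of the norm of $v$ in $L^2(\R)$, and $T$ acts on it by $v\mapsto\nu*v$. Hence $\|T\|\le\kappa<\lambda$ in $L^2(M)$. So $\lambda-T$ is positive definite there and injective in $H^{s_1}$. Since $T$ is formally self-adjoint, it remains to show that the kernel of $\lambda-T$ in $H^{-s_1}$ has dimension two.

2. Take $v(t)=e^{\pm\sigma t}$ in \eqref{eq-radial}. Near the origin, the resulting half-density is $|y|^{-n/2\pm\sigma}$. Near the hyperplane at infinity, with local defining function $x$, it is a smooth multiple of $|x|^{-1/2\mp\sigma}$. Both half-densities are integrable, and they lie in $H^{-s_1}$ because $s_1>\sigma$. They belong to the kernel, since $\varphi(\pm\sigma)=\lambda$.

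3. Conversely, let $f\in H^{-s_1}$ satisfy $Tf=\lambda f$. Then $f$ is $K$-invariant. On $V\setminus0$ it has the form \eqref{eq-radial} with a distribution $v$ such that $\nu*v=\lambda v$. As $s_1<1/2$, the space $C_c^\infty(V\setminus0)$ is dense in $H^{s_1}$, so $v$ determines $f$.

Let $\psi\in C_c^\infty(\R)$. The half-density \eqref{eq-radial} defined by the translate of $\psi$ by $t$ has norm $O(1)$ in $L^2$ and $O(e^{|t|})$ in $H^1$. So its norm in $H^{s_1}$ is $O(e^{s_1|t|})$. Therefore the smooth function $F=v*\psi$ is $O(e^{s_1|t|})$, and it satisfies $\nu*F=\lambda F$.

Choose a smooth function $\chi$ with $\chi=0$ for $t<0$ and $\chi=1$ for $t>1$. Then $k=\lambda\chi F-\nu*(\chi F)$ belongs to $C_c^\infty(\R)$. Let $\hat k(z)=\int k(t)e^{-zt}dt$. The Laplace transform of $\chi F$ on the line $\re z=\eta$ is $\hat k/(\lambda-\varphi)$, and that of $(1-\chi)F$ on the line $\re z=-\eta$ is $-\hat k/(\lambda-\varphi)$. Hence
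$$
F(t)=\frac1{2\pi i}\Bigl(\int_{\re z=\eta}-\int_{\re z=-\eta}\Bigr)\frac{e^{zt}\,\hat k(z)}{\lambda-\varphi(z)}\,dz .
$$
By Lemma~\ref{lem-zeros} and the residue theorem, $F$ is a linear combination of $e^{\sigma t}$ and $e^{-\sigma t}$. This holds for every $\psi$, so it holds for $v$.
\end{proof}

\paragraph{\bf The index depends on the Sobolev exponent.}
We can now prove our main result.

\begin{theorem}\label{th-main}
There exist a finitely generated torsion free group $G$ of projective transformations of $M=\R P^5$, acting topologically freely on $S^*M$, a number $s_1>0$, and a scalar $G$-operator
$$
D=1-\sum_g d_g\Phi_g
$$
with finitely many constant coefficients $d_g>0$, such that the following hold.
\begin{enumerate}
\item The operator $D$ is elliptic in $H^{-s_1}$, $L^2$ and $H^{s_1}$, and
$$
\ind_{-s_1}D=2,\qquad\ind_0D=0,\qquad\ind_{s_1}D=-2 .
$$
It is positive definite in $L^2$.
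\item For all $|s|\le s_1$, the trajectory symbol of $D$ in $H^s$ is within distance $1/2$ of the identity.
\end{enumerate}
In particular, the set of exponents for which $D$ is elliptic is not connected.
\end{theorem}

\begin{proof}
We take the group and the action of Section~\ref{sec-gap}. The action on the connected manifold $X$ is faithful and real analytic, hence topologically free. Let $\Phi(A)$ be the operator on $M$ defined by $A\in\mathbb C[\Gamma]$, and put
$$
D_k=1-\frac1{\lambda|S|}\sum_{g\in S}\Phi(A)^k\,\Phi_g\,\Phi(A)^k .
$$
This is a $G$-operator of the required form. Since $\Gamma$ acts by isometries, its symbol in $H^s$ is
\begin{equation}\label{eq-ak}
1-\frac1{\lambda|S|}\sum_{g\in S}A^k\,c_g^s\,g\,A^k .
\end{equation}

As $k\to\infty$, this symbol converges in $\A$ to $1-t(s)/\lambda$. The operator $D_k$ converges to $1-T/\lambda$ in the operator norm of $H^s$, because $\Phi(A)$ commutes with $\Lambda$. Invertibility, positive definiteness and the index are stable under small perturbations (self-adjoint ones, for positivity), and $D_k$ is self-adjoint in $L^2$. So Propositions~\ref{prop-invertible} and~\ref{prop-index} give (1) for large $k$.

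The group $\Gamma$ is infinite, so $p$ vanishes in the regular representation. Hence $A^k\to0$ in $\A_r$, and \eqref{eq-ak} tends to $1$ in $\A_r$, uniformly for $|s|\le s_1$. This gives (2) for large $k$.

Finally, the index is locally constant on the set of exponents for which $D$ is elliptic. By (1), this set is not connected.
\end{proof}

By Theorem~\ref{th-relative}, the projection $Q$ associated with $D$ and the exponents $0$, $s_1$ has semiclassical rank two. Elliptic regularity fails between these exponents as well. Indeed, the range of $D$ in $H^{s_1}$ is closed and proper, so there is a smooth $f$ for which the unique $L^2$-solution of $Du=f$ does not belong to $H^{s_1}$.

\begin{corollary}\label{cor-noformula}
For the action in Theorem~\ref{th-main}, there is a scalar elliptic $G$-operator of index $-2$ in $L^2(M)$ whose trajectory symbol is joined to the identity by a segment of invertible elements. Hence the index map $K_1(\A)\to\mathbb Z$ does not factor through $K_1(\A_r)$.
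\end{corollary}

\begin{proof}
Take $\Lambda^{s_1}D\Lambda^{-s_1}$, which is a $G$-operator by Egorov's theorem.
\end{proof}

\begin{remark}
For the trivial action of an infinite Kazhdan group on the circle, the failure to factor through $K_1(\A_r)$ is easy to see by combining the Kazhdan projection with a Toeplitz operator. Such an action is isometric, so its symbols do not depend on $s$. In Theorem~\ref{th-main} the action is topologically free, and the index is produced by the change of exponent alone.

The group $G$ is a quotient of a free group $\mathbb F$, so $D$ can also be regarded as an $\mathbb F$-operator. This shows that Corollary~\ref{cor-amenable}\,(2) becomes false for free groups if ellipticity is replaced by the Fredholm property.
\end{remark}

\end{document}
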